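\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\mx}[1]{\big\|#1\big\|_{L_p(\M;\ell_\infty)}}

\title[Maximal ergodic inequalities for Lamperti operators]{Maximal ergodic
inequalities for positive Lamperti operators on noncommutative $L_p$-spaces:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the maximal ergodic inequality of Hong,
Ray and Wang for the strongly closed convex hull of the positive Lamperti
contractions on a noncommutative $L_p$-space, $1<p<\infty$. The theorem is
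obtained for every semifinite von Neumann algebra and every element of $L_p$,
with the best constant of Junge and Xu. The idea is to round the weight of a
Lamperti operator to the powers of a number $r>1$, and to replace
multiplication by $r$ with a shift on a weighted copy of $\mathbb Z$. This
produces a Dunford--Schwartz operator and respects convex combinations, so
that neither isometric dilations nor an ergodic theorem for isometries are
needed. A change of trace then gives the inequality for power bounded doubly
Lamperti operators, without the original restriction to finite algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Classical ergodic theory has two basic maximal inequalities for the averages
\[A_n(T)=\frac1{n+1}\sum_{k=0}^nT^k,\qquad n\geq0,\]
of a positive operator $T$ on $L_p$, $1<p<\infty$. That of Dunford and Schwartz
\cite{DS} requires $T$ to be contractive on both $L_1$ and $L_\infty$. That of
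Akcoglu \cite{Ak} requires contractivity on the given space $L_p$ only. It was
proved by dilating $T$ to a positive isometry, a case settled by Ionescu Tulcea
\cite{IT}. Kan \cite{Kan} developed a parallel theory for operators that
preserve disjointness of supports.

For a semifinite von Neumann algebra $(\M,\tau)$, the analogue of the first
inequality is due to Junge and Xu \cite{JX}, who built on Yeadon's weak type
estimate \cite{Ye77}. We write $C_p$ for the best constant in their inequality,
which is recalled as Theorem \ref{thm:JX}. Akcoglu's dilation, however, need
not exist in this setting \cite{JL}. Hong, Ray and Wang \cite{HRW} found a large
class of contractions for which the dilation method still works.

\begin{defn}
A bounded operator $T$ on $L_p(\M)$ is \emph{Lamperti} if
$(Te)^*Tf=Te(Tf)^*=0$ whenever $e$ and $f$ are orthogonal projections of finite
trace.
\end{defn}

Our purpose is to give a simpler proof of their main theorem.

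\begin{thm}[{\cite[Theorem 1.3]{HRW}}]\label{main}
Let $1<p<\infty$, and let $T$ lie in the closure, for the strong operator
topology, of the convex hull of the positive Lamperti contractions on
$L_p(\M)$. Then
\begin{equation}\label{eq:main}
\mx{(A_n(T)x)_{n\geq0}}\leq C_p\|x\|_p,\qquad x\in L_p(\M).
\end{equation}
\end{thm}

The proof in \cite{HRW} starts from a global structure theorem for Lamperti
operators. It constructs a simultaneous isometric dilation, and passes to
convex combinations by the $N$-dilations of Fackler and Gl\"uck \cite{FG}. It
then shows, by duality with $L_{p'}(\M;\ell_1)$, that positive isometries are
isometric on $L_p(\M;\ell_\infty)$, and concludes by transference from the
Junge--Xu inequality.

Very recently Ghorui, Hong and Ray \cite{GHR} proved a maximal inequality for
all positive contractions, by telescoping on the dual side. For $p\geq2$ their
argument is elementary, and gives the constant $p/(p-1)$ for positive $x$. For
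$p<2$ it needs a maximal inequality for products \cite[Proposition 4.4]{HLRW},
which rests on repeated use of the noncommutative Doob inequality. The
resulting bound is exponential in $p/(p-1)$ \cite[Remark 3.2]{GHR}, whereas
$C_p$ is of order $(p-1)^{-2}$ as $p\to1$. Thus \cite{GHR} covers more
operators than Theorem \ref{main}, but does not give its constant.

Our proof passes directly from $T$ to a Dunford--Schwartz operator, in the same
way for all $p$. It has two steps.
\begin{enumerate}
\item[(i)] \textit{Rounding the weight} (Lemma \ref{lem:round}): On a corner of
finite trace, a positive Lamperti contraction is a Jordan homomorphism times a
commuting weight. Rounding the weight down to powers of $r>1$ gives an
approximation $R=\sum_lr^l\Phi_l$, where the maps $\Phi_l$ are positive,
$\sum_l\Phi_l(1)\leq1$ and $\sum_lr^{pl}\,\tau\circ\Phi_l\leq\tau$. These
conditions are convex.
\item[(ii)] \textit{Replacing the weight by a shift} (Proposition
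\ref{prop:shift}): The same conditions say that
$DF(k)=\sum_l\Phi_l(F(k-l))$ is a Dunford--Schwartz operator on $\M$-valued
sequences, when $k\in\mathbb Z$ has mass $r^{pk}$. This operator sends
$(r^{-k}x)_k$ to $(r^{-k}Rx)_k$, and so $R$ inherits its maximal inequality.
\end{enumerate}
For positive $x$, the only substantial result used is the Junge--Xu inequality,
which defines $C_p$. To keep the same constant for general $x$ we add a
$2\times2$ matrix argument and, like \cite{HRW}, St\o rmer's decomposition of
Jordan homomorphisms.

Step (ii) is an operator version of Maharam's extension of a nonsingular
transformation \cite{Ma}; see \cite[Section 5]{BN} for its discrete form. The
sequence $(r^{-k}x)_k$ imitates Haagerup's realization of $L_p$ in a crossed
product (see \cite{HJX}), and cutting it off to a long interval is
Calder\'on's device \cite{Ca}. What we add is the observation that these ideas
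replace both the dilation theory and the study of isometries in \cite{HRW}.

The second main result of \cite{HRW}, a noncommutative form of a theorem of
Kan \cite{Kan}, also has a short proof.

\begin{thm}\label{main1}
Let $1<p<\infty$ and $1/p+1/p'=1$. Let $T$ be a positive Lamperti operator on
$L_p(\M)$ whose adjoint is Lamperti on $L_{p'}(\M)$. If
$K=\sup_{n\geq0}\|T^n\|$ is finite, then
\[\mx{(A_n(T)x)_{n\geq0}}\leq KC_p\|x\|_p,\qquad x\in L_p(\M).\]
\end{thm}

For finite $\M$ this is \cite[Theorem 1.4]{HRW}. The supremum is written there
over $n\geq1$. This makes no difference when $\|T\|\geq1$, and the example
$T=0$ shows that in general $n=0$ has to be included.

Section \ref{sec:pre} fixes notation and states the results we quote. Sections
\ref{sec:lamperti} and \ref{sec:shift} carry out steps (i) and (ii). Theorems
\ref{main} and \ref{main1} are deduced in Sections \ref{sec:hull} and
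\ref{sec:doubly}. No result of \cite{HRW}, \cite{GHR} or \cite{HLRW} is used.

\section{Preliminaries}\label{sec:pre}

\subsection{Noncommutative $L_p$-spaces}
Throughout, $1<p<\infty$ and $\tau$ is a normal semifinite faithful trace on
$\M$. The support of a positive operator $b$ is denoted by $s(b)$. The
projections of finite trace, called $\tau$-finite, are directed upwards. The
union $\mathcal S(\M)$ of the corresponding corners $e\M e$ is dense in
$L_p(\M)$, and its positive part is dense in $L_p(\M)_+$. For
$x,y,z\in L_p(\M)$ we write
\[x\prec(y,z)\qquad\text{if}\qquad
\begin{pmatrix}y&x\\x^*&z\end{pmatrix}\geq0.\]
We use two standard consequences of the polar decomposition.
\begin{enumerate}
\item[(F1)] If $0\leq y\leq b$ in $L_p(\M)$, there is a unique
$u\in s(b)\M s(b)$ with $y=b^{1/2}ub^{1/2}$, and $0\leq u\leq1$.
\item[(F2)] One always has $x\prec(|x^*|,|x|)$. If $x\prec(y,z)$, then
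$x=y^{1/2}uz^{1/2}$ for a contraction $u\in\M$.
\end{enumerate}

\subsection{Noncommutative vector-valued $L_p$-spaces}
The norm of a sequence $(x_n)$ in $L_p(\M;\ell_\infty)$ is the infimum of
$\|a\|_{2p}\sup_n\|u_n\|_\infty\|b\|_{2p}$ over all factorizations
$x_n=au_nb$. By \cite[Section 2]{JX},
\begin{equation}\label{eq:majorant}
\mx{(x_n)_n}=\inf\{\|a\|_p:\ x_n\leq a\text{ for all }n\}
\qquad\text{if all }x_n\geq0,
\end{equation}
and the norm of any sequence is the supremum of the norms of its truncations
$(x_n)_{n\leq N}$.

\begin{rem}\label{rem:limit}
We have $\mx{(x_n)_{n\leq N}}\leq\sum_{n\leq N}\|x_n\|_p$, and multiplication
is strongly continuous on bounded sets of operators. By truncation, it is
therefore enough to check \eqref{eq:main} for a dense set of $x$, and
\eqref{eq:main} passes to strong limits of bounded nets of operators.
\end{rem}

\subsection{Dunford--Schwartz operators}
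Let $\nu$ be a normal semifinite faithful trace on a von Neumann algebra $\N$.
A \emph{Dunford--Schwartz operator} is a positive linear map $D:\N\to\N$ such
that $D1\leq1$ (equivalently, $\|D\|\leq1$) and $\nu(DF)\leq\nu(F)$ for
$F\geq0$. It extends from $\N\cap L_1(\N)$ to a positive contraction on
$L_p(\N)$ \cite[Lemma 1.1]{JX}.

\begin{thm}[{\cite[Theorem 0.1(i)]{JX}}]\label{thm:JX}
There is a constant $C_p$, depending only on $p$, such that for all $(\N,\nu)$
and $D$ as above,
\[\big\|(A_n(D)F)_{n\geq0}\big\|_{L_p(\N;\ell_\infty)}\leq C_p\|F\|_p,
\qquad F\in L_p(\N)_+.\]
\end{thm}

We take $C_p$ to be the least such constant. Admitting nonpositive $F$ in this
definition could only increase $C_p$, and so weaken Theorem \ref{main}.

\subsection{Jordan homomorphisms}
A Jordan $*$-homomorphism is a linear map that preserves adjoints and squares
of self-adjoint elements. It is positive and contractive.

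\begin{thm}[{\cite[Theorem 3.3]{St}}]\label{thm:St}
Let $J$ be a Jordan $*$-homomorphism from a $C^*$-algebra $\mathcal A$ into
$\M$. There is a central projection $c$ of $J(\mathcal A)''$ such that $cJ$ is
multiplicative and $(1-c)J$ is anti-multiplicative.
\end{thm}

A map $\Phi$ is \emph{decomposable} if $\Phi=\Phi'+\Phi''$, where the matrices
$[\Phi'(x_{ij})]$ and $[\Phi''(x_{ji})]$ are positive whenever $[x_{ij}]$ is.
Such maps form a convex cone, which is stable under composition with
compressions $x\mapsto exe$ on either side. By Theorem \ref{thm:St}, Jordan
$*$-homomorphisms are decomposable.

\section{Lamperti operators on corners of finite trace}\label{sec:lamperti}

In this section, we approximate positive Lamperti contractions by operators of
a simple form. The first lemma is the easy local part of the structure theorem
of \cite[Theorem 3.3]{HRW} and \cite{LZ}, whose idea goes back to Yeadon
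\cite{Ye81}.

\begin{lem}\label{lem:local}
Let $T$ be a positive Lamperti operator on $L_p(\M)$, let $e$ be a
$\tau$-finite projection, and put $b=Te$. There is a Jordan $*$-homomorphism
$J:e\M e\to\M$, with range commuting with $b$, such that $Tx=bJ(x)$ for
$x\in e\M e$. Moreover,
\begin{equation}\label{eq:power}
b^pJ(x)=\big(T(x^{1/p})\big)^p,\qquad x\in(e\M e)_+.
\end{equation}
\end{lem}

\begin{proof}
If $0\leq x\leq e$, then $0\leq Tx\leq b$. By (F1), the formula
$Tx=b^{1/2}J(x)b^{1/2}$ therefore defines a positive, hence bounded, linear map
$J:e\M e\to s(b)\M s(b)$.

For a projection $f\leq e$, the two positive terms of $b=Tf+T(e-f)$ have
orthogonal supports. So $s(Tf)$ commutes with $b$ and $Tf=b\,s(Tf)$, that is,
$J(f)=s(Tf)$. Thus $J$ sends orthogonal projections to orthogonal projections
that commute with $b$. Every self-adjoint $x\in e\M e$ is a norm limit of real
combinations of orthogonal projections. Hence $J(x)$ commutes with $b$, and
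$J(\phi(x))=\phi(J(x))$ for every continuous $\phi$ with $\phi(0)=0$. It remains
to take $\phi(t)=t^2$ and $\phi(t)=|t|^{1/p}$.
\end{proof}

\begin{defn}
Let $r>1$. An \emph{$r$-graded operator} is a finite sum
$R=\sum_{l\in\mathbb Z}r^l\Phi_l$, whose \emph{components} $\Phi_l:\M\to\M$ are
positive linear maps such that
\begin{equation}\label{eq:graded}
\sum_l\Phi_l(1)\leq1,\qquad
\sum_lr^{pl}\,\tau(\Phi_lx)\leq\tau(x)\quad(x\in\M_+).
\end{equation}
\end{defn}

Each component is a multiple of a Dunford--Schwartz operator. So $R$ preserves
$\M\cap L_1(\M)$ and extends to a bounded operator on $L_p(\M)$.

\begin{lem}\label{lem:round}
Let $T$ be a positive Lamperti operator with $\|Tx\|_p\leq\|x\|_p$ for
$x\geq0$, and let $e$ be a $\tau$-finite projection. Then $x\mapsto T(exe)$ is
the strong limit of a sequence $(R_j)_{j\geq1}$, where $R_j$ is
$2^{1/j}$-graded with decomposable components and $\|R_j\|\leq\|T\|$.
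\end{lem}

\begin{proof}
Take $b$ and $J$ from Lemma \ref{lem:local}. Fix $j$, let $r=2^{1/j}$, and for
$|l|\leq j^2$ put
\[q_l=\chi_{[r^l,r^{l+1})}(b),\qquad \Phi_l(x)=q_lJ(exe).\]
As $q_l$ commutes with the range of $J$, the map $\Phi_l$ is decomposable, and
in particular positive. Clearly $\sum_l\Phi_l(1)\leq\sum_lq_l\leq1$. Since
$\sum_lr^{pl}q_l\leq b^p$, formula \eqref{eq:power} gives, for $x\in\M_+$,
\[\sum_lr^{pl}\tau(\Phi_lx)\leq\tau\big(b^pJ(exe)\big)
=\big\|T\big((exe)^{1/p}\big)\big\|_p^p\leq\tau(exe)\leq\tau(x).\]
Hence $R_j=\sum_lr^l\Phi_l$ is $r$-graded.

We have $R_jx=b_jJ(exe)$, where $b_j=\sum_lr^lq_l$ is the rounded weight. As
$b_j=vb$ for a contraction $v\in\M$, we get $R_jx=vT(exe)$ and
$\|R_j\|\leq\|T\|$. Finally, for $x\in\mathcal S(\M)$,
\[\|R_jx-T(exe)\|_p\leq\|b_j-b\|_p\|x\|_\infty\longrightarrow0\]
by dominated convergence. The claim follows by density.
\end{proof}

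\section{Dunford--Schwartz extension of graded operators}\label{sec:shift}

In this section, we prove the maximal inequality for graded operators. The
following proposition is the heart of the argument.

\begin{prop}\label{prop:shift}
If $R$ is $r$-graded, then $\mx{(A_n(R)x)_{n\geq0}}\leq C_p\|x\|_p$ for all
$x\in L_p(\M)_+$.
\end{prop}

\begin{proof}
Write $R=\sum_{|l|\leq L}r^l\Phi_l$. Let $\N$ be the von Neumann algebra of
bounded functions $F:\mathbb Z\to\M$, and define
\[\nu(F)=\sum_{k\in\mathbb Z}r^{pk}\tau(F(k)),\qquad
DF(k)=\sum_l\Phi_l\big(F(k-l)\big).\]
The map $D$ is positive. By \eqref{eq:graded} we have $D1\leq1$ and, for
$F\geq0$,
\[\nu(DF)=\sum_ir^{pi}\sum_lr^{pl}\,\tau\big(\Phi_l(F(i))\big)\leq\nu(F).\]
So $D$ is a Dunford--Schwartz operator on $(\N,\nu)$.

By density we may assume that $0\leq x\in\M\cap L_1(\M)$. Fix $m,N\geq1$. Let
$F(k)=r^{-k}x$ for $|k|\leq m+NL$, and $F(k)=0$ otherwise. Then
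$\|F\|_p^p=(2m+2NL+1)\|x\|_p^p$. Since
$\sum_l\Phi_l(r^{-(k-l)}y)=r^{-k}Ry$, induction on $n\leq N$ gives
\[D^nF(k)=r^{-k}R^nx,\qquad |k|\leq m+(N-n)L.\]
Consequently, if $a\in L_p(\N)$ majorizes every $A_n(D)F$, then
$A_n(R)x\leq r^ka(k)$ for $n\leq N$ and $|k|\leq m$. By \eqref{eq:majorant},
\[(2m+1)\mx{(A_n(R)x)_{n\leq N}}^p\leq\sum_{|k|\leq m}r^{pk}\|a(k)\|_p^p
\leq\|a\|_p^p.\]
Taking the infimum over $a$ and using Theorem \ref{thm:JX}, we obtain
\[\mx{(A_n(R)x)_{n\leq N}}^p\leq C_p^p\,\frac{2m+2NL+1}{2m+1}\,\|x\|_p^p.\]
Now let $m\to\infty$, and then $N\to\infty$.
\end{proof}

Splitting a general $x$ into four positive parts gives the bound $4C_p$. The
next proposition serves only to remove the factor $4$. It is the usual
$2\times2$ argument for completely positive maps, with the two sides exchanged
on the anti-multiplicative part, as they are in \cite[Lemma 5.2]{HRW}.

\begin{prop}\label{prop:general}
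If $R$ is $r$-graded with decomposable components, then $R$ satisfies
\eqref{eq:main} for all $x\in L_p(\M)$.
\end{prop}

\begin{proof}
Decompose $\Phi_l=\Phi_l'+\Phi_l''$. On $(\M\oplus\M,\tau\oplus\tau)$ define
\[\widehat\Phi_l(y,z)=(\Phi_l'y+\Phi_l''z,\ \Phi_l'z+\Phi_l''y).\]
Then $\widehat\Phi_l(1,1)=(\Phi_l1,\Phi_l1)$, and $\widehat\Phi_l(y,z)$ has
trace $\tau(\Phi_l(y+z))$ for $y,z\geq0$. So
$\widehat R=\sum_lr^l\widehat\Phi_l$ is $r$-graded.

By density we work in $\M\cap L_1(\M)$. If $x\prec(y,z)$, then
$\Phi_l'x\prec(\Phi_l'y,\Phi_l'z)$ and $\Phi_l''x\prec(\Phi_l''z,\Phi_l''y)$,
whence $Rx\prec\widehat R(y,z)$. Iterating from $x\prec(|x^*|,|x|)$ and
averaging, we get
\[A_n(R)x\prec A_n(\widehat R)(|x^*|,|x|),\qquad n\geq0.\]
Let $(a_1,a_2)\in L_p(\M\oplus\M)$ majorize all the pairs on the right. By
(F2), $A_n(R)x=a_1^{1/2}u_na_2^{1/2}$ with contractions $u_n$. Therefore
\[\mx{(A_n(R)x)_{n\geq0}}^p\leq\|a_1\|_p^{p/2}\|a_2\|_p^{p/2}
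\leq\tfrac12\|(a_1,a_2)\|_p^p.\]
By Proposition \ref{prop:shift} for $\widehat R$, the infimum of the last
expression is at most
$\frac12C_p^p\|(|x^*|,|x|)\|_p^p=C_p^p\|x\|_p^p$.
\end{proof}

\section{Ergodic theorem for convex combinations of Lamperti contractions}
\label{sec:hull}

We can now put the two steps together.

\begin{proof}[Proof of Theorem \ref{main}]
By Remark \ref{rem:limit} we may assume that $T=\sum_i\lambda_iT_i$ is a finite
convex combination of positive Lamperti contractions. Fix a $\tau$-finite
projection $e$, and let $(R_{i,j})_j$ be the sequence given by Lemma
\ref{lem:round} for $T_i$. Decomposability and the conditions
\eqref{eq:graded} are preserved by convex combinations. Hence
$\sum_i\lambda_iR_{i,j}$ is $2^{1/j}$-graded with decomposable components, and
it satisfies \eqref{eq:main} by Proposition \ref{prop:general}.

By Remark \ref{rem:limit}, so does its strong limit $x\mapsto T(exe)$. As $e$
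increases to $1$, these operators converge strongly to $T$, because eventually
$exe=x$ for each $x\in\mathcal S(\M)$. So $T$ satisfies \eqref{eq:main}.
\end{proof}

\begin{rem}\label{rem:cone}
For a finite convex combination, the proof only uses that the positive Lamperti
operators $T_i$ are contractive on $L_p(\M)_+$.
\end{rem}

\section{Change of trace for power bounded doubly Lamperti operators}
\label{sec:doubly}

In this section, we reduce Theorem \ref{main1} to Theorem \ref{main} by passing
to an equivalent trace. Let $\mathcal Z$ be the center of $\M$, and let
$y\vee z$ denote the maximum of two self-adjoint elements of this commutative
algebra. The element $\Lambda1$ below is the central density of
\cite[Lemma 4.1]{HRW}.

\begin{lem}\label{lem:center}
Let $T$ be a positive Lamperti operator on $L_p(\M)$.
\begin{enumerate}
\item[(i)] There is a positive linear map $\Lambda:\mathcal Z\to\mathcal Z$
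such that
\begin{equation}\label{eq:Lambda}
\tau\big(z(Tx)^p\big)=\tau\big((\Lambda z)x^p\big),\qquad
z\in\mathcal Z_+,\ x\in L_p(\M)_+.
\end{equation}
\item[(ii)] If $T^*$ is Lamperti, then
$\Lambda(y\vee z)=\Lambda y\vee\Lambda z$ for $y,z\in\mathcal Z_+$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Fix $z\in\mathcal Z_+$, and put $\varphi(x)=\tau(z(T(x^{1/p}))^p)$ for
$x\in\mathcal S(\M)_+$. On a corner $e\M e$ of finite trace, \eqref{eq:power}
gives $\varphi(x)=\tau(zb^pJ(x))$. Since $zb^p\in L_1(\M)$ commutes with the
range of $J$, the functional $\tau(zb^p\,\cdot\,)$ is tracial on $J(e\M e)''$.
By Theorem \ref{thm:St}, its composition with $J$ is tracial too.

Thus $\varphi$ extends to a tracial linear functional on $\mathcal S(\M)$, with
$0\leq\varphi\leq\|z\|_\infty\|T\|^p\tau$. As $L_1(\M)^*=\M$, there is a unique
$\Lambda z\in\M_+$ with $\varphi=\tau((\Lambda z)\,\cdot\,)$, and it is central
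because $\varphi$ is tracial. By uniqueness $\Lambda$ extends linearly to
$\mathcal Z$. Identity \eqref{eq:Lambda} reads
$\|z^{1/p}Tx\|_p=\|(\Lambda z)^{1/p}x\|_p$, so it passes from
$\mathcal S(\M)_+$ to $L_p(\M)_+$.

(ii) Let $z_1,z_2\in\mathcal Z_+$ with $z_1z_2=0$. Let $P_i$ be the supremum of
the projections $s(T^*g)$, taken over the $\tau$-finite projections
$g\leq s(z_i)$. Since $T^*$ is positive and Lamperti, $P_1P_2=0$. If
$f\leq1-P_i$ is a $\tau$-finite projection, then
$\tau(g\,Tf)=\tau((T^*g)f)=0$ for all these $g$. Hence $z_iTf=0$, and
$\tau((\Lambda z_i)f)=0$ by \eqref{eq:Lambda}. It follows that
$s(\Lambda z_i)\leq P_i$, so $(\Lambda z_1)(\Lambda z_2)=0$.

Applied to the positive and negative parts of $y-z$, this gives
$\Lambda((y-z)_+)=(\Lambda y-\Lambda z)_+$. Adding $\Lambda z$ to both sides
proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By \eqref{eq:Lambda}, $\tau((\Lambda^n1)x^p)=\|T^nx\|_p^p\leq K^p\tau(x^p)$ for
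$x\geq0$. Hence $\Lambda^n1\leq K^p$, and the elements
\[\rho_m=1\vee\Lambda1\vee\dots\vee\Lambda^m1\]
increase to some $\rho\in\mathcal Z$ with $1\leq\rho\leq K^p$. By Lemma
\ref{lem:center}(ii), $\Lambda\rho_m\leq\rho_{m+1}\leq\rho$. So for
$x\in L_p(\M)_+$,
\[\tau\big(\rho(Tx)^p\big)=\lim_m\tau\big((\Lambda\rho_m)x^p\big)
\leq\tau(\rho x^p).\]
The trace $\tau'=\tau(\rho\,\cdot\,)$ satisfies $\tau\leq\tau'\leq K^p\tau$, so
it has the same projections of finite trace and the same space $L_p$ as $\tau$.
Thus $T$ is a positive Lamperti operator on $L_p(\M,\tau')$ which is
contractive on the positive cone. By Theorem \ref{main} and Remark
\ref{rem:cone},
\begin{align*}
\big\|(A_n(T)x)_{n\geq0}\big\|_{L_p(\M,\tau;\ell_\infty)}
&\leq\big\|(A_n(T)x)_{n\geq0}\big\|_{L_p(\M,\tau';\ell_\infty)}\\
&\leq C_p\|x\|_{L_p(\M,\tau')}\leq KC_p\|x\|_{L_p(\M,\tau)}
\end{align*}
for every $x\in L_p(\M)$.
\end{proof}

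\end{document}
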